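\documentclass{amsart}
\usepackage{amssymb}
\newenvironment{proclaim}[1]{\par\medskip\noindent{\bf #1.}\it}{\par\smallskip}
\newenvironment{demo}[1]{\par\smallskip\noindent{\bf #1.}}{\par\smallskip}
\let\on=\operatorname
\def\R{\mathbb R}
\def\ep{\varepsilon}
\def\p{\partial}
\def\x{\times}
\def\dist{\on{dist}}

\begin{document}

\title{Vanishing geodesic distance with bounded curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $H^0$-metric on the space of plane curves has geodesic distance $0$, and
Michor and Mumford conjectured that this kind of collapse is tied to unbounded
sectional curvature. We disprove the conjecture. For every $\ep>0$ we construct
a smooth weak Riemannian metric on Hilbert space, and one on $C^\infty(S^1)$,
with
\[
|K|\le\ep\qquad\text{and}\qquad \dist\equiv0 .
\]
All covariant derivatives of its curvature are bounded, all geodesics exist for
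all time, and any two points are joined by a geodesic. We also find what
survives of the conjecture for complete metrics. It is true for invariant
metrics on non-abelian Lie groups, for rotation invariant metrics on the space
of plane curves, and for simply connected manifolds with $K\le0$.
\end{abstract}

\maketitle

\section*{1. Introduction}

The question behind this paper is why a Riemannian metric on an infinite
dimensional manifold can fail to separate points. Let
$B_e=\on{Emb}(S^1,\R^2)/\on{Diff}(S^1)$ be the manifold of smooth simple closed
plane curves. A tangent vector at $C$ is a normal velocity $a$, and the
simplest metric is
\[
G^0_C(a,a)=\int_C a^2\,ds .
\]
Michor and Mumford \cite[3.10]{MM1} discovered that any two curves can be joined
by paths of arbitrarily small $G^0$-length. They also computed the sectional
curvature \cite[4.7]{MM1}. It is non-negative, and it is unbounded on planes of
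high frequency. In \cite{MM2} they found the same collapse for submanifolds and
for diffeomorphism groups, and proposed unbounded positive curvature as its
explanation. The proposal was informal. It has since become known as the
{\it Michor--Mumford conjecture} \cite{MT2,Lu}, and its weakest form reads:
\begin{quote}
{\it If the geodesic distance of a weak Riemannian manifold vanishes, then its
sectional curvature is unbounded.}
\end{quote}

Vanishing distance is now known in many settings, beginning with the earlier
example of Eliashberg and Polterovich \cite{EP}; see \cite{BBHM,BHP,JM}, and
\cite{MT1} for an example on $\ell^2$. Magnani and Tiberio \cite{MT2} confirmed
the conjecture for weak left invariant metrics on Hilbertian H-type groups.
Lu \cite{Lu} studies the contrapositive on Banach manifolds, an aim close to
that of our section 5.

Some topological assumption is needed, because a flat torus of infinite
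dimension can have vanishing distance (2.3). One might also blame geodesics
which stop existing, or a Levi-Civita connection which does not exist at all.
So the real question concerns simply connected manifolds with a complete
geodesic flow. Here finite dimensional experience favors the conjecture. By
Gromov's theorem \cite{G}, in each fixed dimension a closed simply connected
manifold with $|K|\le1$ cannot have arbitrarily small diameter.

Our main result, 4.1, is that the conjecture fails all the same, and on a vector
space. {\it For every $\ep>0$, the spaces $\ell^2$ and $C^\infty(S^1)$ carry
smooth, geodesically complete weak Riemannian metrics with $|K|\le\ep$, with all
$\nabla^jR$ bounded, and with geodesic distance identically $0$.}

The mechanism is this. To move a point of a manifold $N$ from $p$ to $q$, place
$k$ further points at equal spacing along the way, and regard the $k+1$ points
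as one point of $N^{k+1}$. A cyclic permutation of the factors puts $q$ in the
first place, and disturbs the other points by only
\[
\dist(p,q)/\sqrt k
\]
in total. In a mapping torus with a very short circle this permutation is
almost free, and neither products nor mapping tori add any curvature (3.2). The
short circle is then filled in far away, again at almost no cost in curvature
(3.1). In section 4 we repeat this forever, each time in new coordinates.

In section 5 we ask what bounded curvature does imply for a complete metric.
The answer, 5.3, is that a nearly straight path cannot be shortened much by a
homotopy through short paths. It follows in 5.4 that geodesics on a simply
connected manifold with $-\Lambda\le K\le0$ are minimizing, so the interval
$[-\ep,\ep]$ in our example cannot be replaced by $[-\Lambda,0]$. It also
follows, in 5.5, that a Killing field has the same length at any two points at
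distance $0$. This proves the conjecture for all complete invariant metrics on
non-abelian Lie groups (6.1) and for all complete rotation invariant metrics on
$B_e$ (6.2). So a complete counterexample has to be poor in symmetries, and ours
is neither local nor invariant. What is left open is stated in 6.3.

Several ingredients are borrowed. The cyclic shift along a slowly varying chain
is the device of coherent state exchange in quantum information theory
\cite{LTW}. Short mapping tori and slowly varying cylinders are standard tools
in the study of collapse. The bound 5.3 is a relative of Klingenberg's long
homotopy lemma \cite{K}, and 5.4 is a Cartan--Hadamard theorem; see \cite{N} for
the case where the metric defines the topology. The usual proofs lift paths
through the exponential map. For a weak metric we cannot do that, and we use a
contracting iteration instead.

\section*{2. Weak Riemannian manifolds}

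\subsection*{2.1. Conventions}
Manifolds are connected and modelled on Fr\'echet spaces, and smoothness is
meant as in \cite{KM}. A {\it weak Riemannian metric} $G$ is a smooth field of
positive definite symmetric bilinear forms. We write $\langle\ ,\ \rangle$ and
$|\ |$ for its inner product and norm, $\ell(c)$ for the length of a path, and
$\dist(p,q)$ for the infimum of the lengths of smooth paths from $p$ to $q$.

We call $G$ {\it complete} if it has a smooth Levi-Civita connection, if the
exponential map is defined and smooth on the whole tangent bundle, and if
parallel transport along smooth paths exists and depends smoothly on
parameters. On a Banach manifold with a smooth Levi-Civita connection this is
just geodesic completeness.

The curvature is $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, and
$K(u,v)=\langle R(u,v)v,u\rangle$ for orthonormal $u,v$. We regard $\nabla^jR$
as a form of degree $j+4$, and write $\|\nabla^jR\|$ for its supremum over all
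points and all $G$-unit vectors. Thus $|K|\le\|R\|$. Conversely, by
polarization, $\|R\|$ is finite if $K$ is bounded.

\subsection*{2.2. Products and scaling}
Multiplying a metric by $\lambda^2$ divides $\|\nabla^jR\|$ by $\lambda^{j+2}$.
For a Riemannian product,
\begin{equation}
\|\nabla^jR\|=\sup_i\|\nabla^jR_i\| ,\tag{1}
\end{equation}
whatever the number of factors. Indeed, $\nabla^jR$ is the direct sum of the
forms $\nabla^jR_i$. In each summand we bound all arguments but two by $1$, and
use $\sum_i|u_i||v_i|\le|u||v|$.

\subsection*{2.3. Two easy remarks}
The conjecture needs a topological hypothesis. Give $\ell^2$ the flat metric
$\sum4^{-i}dx_i^2$. Choose vectors $q_n$ in the span of $e_1,\dots,e_{n-1}$ so
that each finitely supported rational vector occurs infinitely often. The group
generated by the $e_n+q_n$ is discrete, since the last non-zero coordinate of a
non-zero element is an integer. It is dense for the weak norm, since
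$|e_n|\to0$. So the quotient is flat and has vanishing distance.

The converse of the conjecture fails already for the metrics
$G^A=\int(1+A\kappa^2)a^2ds$ of \cite{MM1}, which separate curves when $A>0$.
At a circle of radius $r$, formula 4.6.4 there gives the plane spanned by
$\cos n\theta$ and $\sin n\theta$ a curvature which is a fixed positive multiple
of $(A-r^2)^2n^2$.

\section*{3. Short cuts in spheres of small curvature}

In this section all manifolds have finite dimension. A {\it sphere} is the
standard smooth $S^d$, $d\ge2$, with an arbitrary Riemannian metric. We fix an
integer $J\ge0$. We say that passing from one Riemannian manifold to another
{\it costs at most $\gamma$} if none of the numbers $\|\nabla^jR\|$,
$0\le j\le J$, increases by more than $\gamma$.

\subsection*{3.1. Filling at a large scale}

\begin{proclaim}{Lemma}
Let $S$ be a closed manifold and $X\subset S$ a compact submanifold with
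boundary, of codimension $0$. Let $g$ be a metric on $X$ which is a product near
$\p X$. Then for each $\gamma>0$ the metric $g$ extends to $S$ at cost at most
$\gamma$.
\end{proclaim}

\begin{demo}{Proof}
Let $h$ be the metric of $\p X$ and let $Y$ be the closure of $S\setminus X$.
Choose a metric $g_Y$ on $Y$ which continues the product $dr^2+h$ near $\p X$.
Choose $\lambda\ge1$ so large that $\lambda^2g_Y$ has
$\|\nabla^jR\|\le\gamma$ for $j\le J$. Let $f:[0,1]\to[1,\lambda]$ be smooth,
equal to $1$ near $0$ and to $\lambda$ near $1$. Between $(X,g)$ and
$(Y,\lambda^2g_Y)$ insert the cylinder
\[
\bigl(\p X\x[0,T],\ dr^2+f(r/T)^2h\bigr).
\]
The result is diffeomorphic to $S$ by a map which is the identity on $X$.

As $T\to\infty$, all derivatives of $f(r/T)$ tend to $0$ uniformly. So on every
piece of length $1$ the cylinder is uniformly $C^{J+2}$-close to a product
$dr^2+a^2h$ with $1\le a\le\lambda$. By 2.2 the curvature norms of these
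products are at most those of $dr^2+h$, which is a part of $X$. It remains to
take $T$ large. \qed
\end{demo}

\subsection*{3.2. Moving one point with the help of many}
An {\it extension} of a closed Riemannian manifold $N$ consists of a closed
Riemannian manifold $N'$, a pointed Riemannian manifold $(B,o)$ of positive
dimension, and an isometric embedding
\[
\iota:N\x B\to N'
\]
of the Riemannian product onto an open set. We identify $N$ with
$\iota(N\x\{o\})$. Paths in $N$ keep their length in $N'$, so distances can only
decrease. Extensions can be composed, and their costs add.

\begin{proclaim}{Proposition}
Let $N$ be a sphere, $p,q\in N$, and $\eta,\gamma>0$. Then $N$ has an extension
$N'$ which is a sphere, costs at most $\gamma$, and satisfies
$\dist_{N'}(p,q)\le\eta$.
\end{proclaim}

\begin{demo}{Proof}
Let $k\ge2$ be even, and let $p=x_0,x_1,\dots,x_k=q$ be equally spaced points on
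a shortest geodesic. The cyclic shift
\[
\sigma(y_0,y_1,\dots,y_k)=(y_k,y_0,\dots,y_{k-1})
\]
is an isometry of $N^{k+1}$. For $\delta>0$ form its mapping torus
\[
W=(N^{k+1}\x\R)\big/\bigl((y,t+\delta)\sim(\sigma y,t)\bigr).
\]
It is locally isometric to $N^{k+1}\x\R$. By 2.2.1 it has the same curvature
norms as $N$, for all $k$ and $\delta$.

Put $P=(p,x_1,\dots,x_k)$ and $Q=(q,x_1,\dots,x_k)$. Then
$\sigma P=(q,x_0,\dots,x_{k-1})$. This agrees with $Q$ in the first place, and
is at distance $\dist_N(p,q)/k$ from it in each of the other $k$ places. Going
once around the circle and then from $\sigma P$ to $Q$, we get
\begin{equation}
\dist_W\bigl([P,0],[Q,0]\bigr)\le\delta+\frac{\dist_N(p,q)}{\sqrt k}.\tag{1}
\end{equation}
Fix $k$ and $\delta$ so that this is at most $\eta$.

Next we put $W$ into a sphere. Let $d=\dim N$ and $D=(d+1)(k+1)$. Polar
coordinates identify $N^{k+1}\x\R^{k+1}$ with the open subset
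$(\R^{d+1}\setminus0)^{k+1}$ of $\R^D$. This is compatible with the cyclic
shifts of $N^{k+1}$, $\R^{k+1}$ and $\R^D$. The two linear shifts have odd
order, hence determinant $1$. So their mapping tori are trivial vector bundles
over the circle. It follows that the mapping torus of $N^{k+1}\x\R^{k+1}$ is
diffeomorphic to $W\x\R^{k+1}$, and that it is an open subset of $S^1\x\R^D$.
The latter is an open subset of $S^{D+1}$.

Let $\Delta\subset\R^{k+1}$ be the closed unit ball. Give it a metric which is a
product near the boundary, scaled so that $\|\nabla^jR\|\le\gamma/2$ for
$j\le J$. Apply 3.1, with $\gamma/2$, to the Riemannian product
$X=W\x\Delta\subset S^{D+1}$. We obtain a sphere $N'$ at total cost at most
$\gamma$. It contains $N\x B$ as an open set, where
\[
B=N^k\x(-\delta/2,\delta/2)\x\on{int}\Delta,\qquad o=(x_1,\dots,x_k,0,0).
\]
The points $p,q\in N\subset N'$ are $[P,0]$ and $[Q,0]$ in $W\x\{0\}$. Now (1)
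gives the claim. \qed
\end{demo}

\subsection*{3.3. Shrinking a whole sphere}

\begin{proclaim}{Corollary}
For all $\eta,\gamma>0$, every sphere $N$ has an extension $N'$ which is a
sphere, costs at most $\gamma$, and in which $N$ has diameter at most $\eta$.
\end{proclaim}

\begin{demo}{Proof}
Let $p_0,\dots,p_r$ be $\eta/4$-dense in $N$, with $r\ge1$. Apply 3.2
successively to the pairs $p_0,p_i$, with $\eta/4$ and $\gamma/r$. Then every
point of $N$ is within $\eta/2$ of $p_0$. \qed
\end{demo}

\section*{4. A complete metric of bounded curvature whose distance vanishes}

\subsection*{4.1. The main theorem}
Let $E$ be either $\ell^2$ or the Fr\'echet space $\mathfrak s$ of rapidly
decreasing real sequences. Fourier series identify $\mathfrak s$ with
$C^\infty(S^1)$.

\begin{proclaim}{Theorem}
For every $\ep>0$ there is a smooth weak Riemannian metric $G$ on $E$ such that:
\begin{enumerate}
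\item $G$ is complete, and any two points are joined by a geodesic.
\item $\|R\|\le\ep$, and $\|\nabla^jR\|<\infty$ for every $j$.
\item $\dist(x,x')=0$ for all $x,x'\in E$.
\end{enumerate}
\end{proclaim}

Heuristically, $E$ is the union of an increasing sequence of spheres, each tiny
as seen from the next. The short cuts of stage $n$ lie at coordinate distance at
least $1$ in the $n$-th block of coordinates. Since the blocks of a point of $E$
tend to $0$, a given point or geodesic segment meets only finitely many stages.
The proof occupies 4.2--4.5.

\subsection*{4.2. A tower of spheres}
Let $(N_1,g_1)$ be a round $2$-sphere with $\|R\|\le\ep/2$. Given $(N_n,g_n)$,
apply 3.3 with $J=n$, $\eta=2^{-n}$ and $\gamma=2^{-n-1}\ep$. We obtain spheres
$(N_n,g_n)$ of strictly increasing dimensions $d_n$, and extensions
$\iota_n:N_n\x B_{n+1}\to N_{n+1}$ with
\begin{equation}
\on{diam}_{N_{n+1}}N_n\le2^{-n},\qquad \|R_{g_n}\|\le\ep,\qquad
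\sup_n\|\nabla^jR_{g_n}\|<\infty\ \text{ for each }j.\tag{1}
\end{equation}
The last bound holds because the increments for $n\ge j$ are summable.

For $j\ge2$, replace $B_j$ by the ball $\{|y|<2\}\subset\R^{d_j-d_{j-1}}$, using
rescaled normal coordinates $y\mapsto\exp_o(\delta_jy)$. In this section bars
around coordinates denote Euclidean norms. Let $b_j$ be the metric of $B_j$ in
these coordinates and $\Gamma_j$ its Christoffel symbols. As $\delta_j\to0$, the
forms $\delta_j^{-2}b_j$ converge with all derivatives to the Euclidean metric
$e$. So we may take $\delta_j\le2^{-j}$ so small that the ball $\{|y|<1\}$ is
geodesically convex and
\begin{equation}
\tfrac12\delta_j^2e\le b_j\le2\delta_j^2e,\qquad
\|b_j\|_{C^j}+\|\Gamma_j\|_{C^j}\le\ep_j:=d_j^{-j}.\tag{2}
\end{equation}
The $C^j$-norms are taken with operator norms of multilinear maps.

Next we choose radii $\rho_n$, and diffeomorphisms $\chi_n$ from $\R^{d_n}$ onto
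the complement of a point in $N_n$, such that $\rho_{n+1}\ge\rho_n+1$ and
\begin{gather}
\chi_{n+1}(x,y)=\iota_n(\chi_n(x),y)\quad\text{for }|x|\le\rho_n,\ |y|\le1,
\tag{3}\\
\iota_n\bigl(N_n\x\{|y|\le1\}\bigr)\subset
\chi_{n+1}\bigl(\{|z|<\rho_{n+1}\}\bigr).\tag{4}
\end{gather}
Start with any $\chi_1$ and $\rho_1=1$. The image of $\iota_n$ is not compact, so
it misses a point of $N_{n+1}$. The complement of that point is diffeomorphic to
$\R^{d_{n+1}}$. By the disc theorem \cite{P}, an embedding of an open convex
subset of $\R^m$ into $\R^m$ agrees with a diffeomorphism of $\R^m$ on any given
compact subset. Applied to $(x,y)\mapsto\iota_n(\chi_n(x),y)$, this gives
$\chi_{n+1}$ with (3). Then (4) holds for large $\rho_{n+1}$ by compactness.

\subsection*{4.3. The metric and its curvature}
Split $x\in E$ into consecutive blocks $x_1\in\R^{d_1}$ and
$x_j\in\R^{d_j-d_{j-1}}$, and put $x_{\le n}=(x_1,\dots,x_n)\in\R^{d_n}$. The
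sets
\[
U_n=\{x\in E:\ |x_{\le n}|<\rho_n,\ \ |x_j|<1\text{ for all }j>n\}
\]
are open and increasing. They cover $E$, because $|x_j|\to0$ and
$\rho_n\to\infty$. On $U_n$ define
\begin{equation}
G=\chi_n^*g_n\oplus\bigoplus_{j>n}b_j .\tag{1}
\end{equation}
Since $\iota_n$ is isometric, 4.2.3 shows that the definitions on $U_n$ and
$U_{n+1}$ agree. Clearly $G$ is positive definite.

Let $\Gamma$ be the direct sum of the Christoffel symbols of the factors in (1).
The seminorm $\sum_i i^k|z_i|$ of a vector $z$ in the $j$-th block is at most
$d_j^{k+1}|z|$, and $\sum_jd_j^{k+1}\ep_j<\infty$ for each $k$. So by 4.2.2 the
series for $G$ and $\Gamma$ converge with all derivatives, the second one in
every seminorm of $\mathfrak s$. Hence $G$ and $\Gamma$ are smooth. The
connection $\Gamma$ is torsion free and metric, because this is true in each
block. Its tensors $\nabla^jR$ are the direct sums of those of the factors. Each
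$B_j$ is a Riemannian factor of an open subset of $N_j$. Therefore 2.2.1 and
4.2.1 prove 4.1.2.

\subsection*{4.4. Geodesics}
Fix $x,v\in E$ and $T>0$. Choose $n$ such that $x\in U_n$ and
\[
|x_j|+2T|v_j|<\tfrac12\qquad\text{for all }j>n .
\]
For $j>n$ let $y_j(t)$ be the $b_j$-geodesic with initial data $(x_j,v_j)$. Its
speed is constant, so 4.2.2 gives $|\dot y_j|\le2|v_j|$. Hence it exists and
stays in the unit ball for $|t|\le T$. From
$\ddot y_j=-\Gamma_j(y_j)(\dot y_j,\dot y_j)$ we get
\begin{equation}
y_j(t)=x_j+tv_j+O(\ep_j).\tag{1}
\end{equation}
Differentiate the equation with respect to $(t,x_j,v_j)$ and use Gronwall's
inequality. For $j>l$, the derivatives of order $l$ of the error term in (1) are
again $O(\ep_j)$, with constants depending only on $l$ and $T$.

The first $n$ blocks of $(x,v)$ determine a geodesic $y(t)$ of the closed
manifold $N_n$, defined for all time. By 4.2.4,
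\begin{equation}
t\mapsto\bigl(\chi_{n+1}^{-1}\iota_n(y(t),y_{n+1}(t)),\ y_{n+2}(t),\
y_{n+3}(t),\ \dots\bigr)\tag{2}
\end{equation}
is a path in $U_{n+1}$ for $|t|\le T$. It is the $G$-geodesic with initial data
$(x,v)$. The same $n$ serves for all nearby initial data, and the estimates on
(1) show that (2) depends smoothly on $(t,x,v)$. So the exponential map is
everywhere defined and smooth.

A compact family of paths lies in a single $U_n$. Parallel transport along it
acts separately on the factors of 4.3.1. On the $j$-th block it is the identity
up to $O(\ep_j)$, and the same holds for its derivatives of each fixed order. So
it exists and is smooth, and $G$ is complete.

Now let $x,x'\in U_n$. Join $\chi_n(x_{\le n})$ to $\chi_n(x'_{\le n})$ by a
geodesic $y:[0,1]\to N_n$. For $j>n$ join $x_j$ to $x_j'$ by a shortest geodesic
$y_j$ in the convex unit ball. Its Euclidean speed is bounded independently of
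$j$, by 4.2.2. So (1) holds, and its initial velocity is $x_j'-x_j+O(\ep_j)$.
These velocities are the blocks of a vector of $E$, and (2) is a geodesic from
$x$ to $x'$. This proves 4.1.1.

\subsection*{4.5. The distance vanishes}
Let $x,x'\in E$. Both lie in $U_n$ for all large $n$. By 4.2.2 the straight
segment from $x$ to $(x_{\le n},0)$ has length at most
\[
\Bigl(2\sum_{j>n}\delta_j^2\Bigr)^{1/2}\le2^{-n},
\]
and the same is true for $x'$. By 4.2.4 the map
\[
N_{n+1}\to U_{n+2},\qquad z\mapsto\bigl(\chi_{n+2}^{-1}\iota_{n+1}(z,0),0\bigr)
\]
is defined on the whole sphere, and it preserves the lengths of paths. By 4.2.3
it sends the point $\chi_n(x_{\le n})\in N_n\subset N_{n+1}$ to $(x_{\le n},0)$,
and likewise for $x'$. So these two points are at distance at most $2^{-n}$, by
4.2.1. Altogether $\dist(x,x')\le3\cdot2^{-n}$ for all large $n$. This proves
4.1.3 and the theorem. \qed

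\section*{5. Lower bounds for the distance}

In this section $M$ has a complete weak Riemannian metric with
$\|R\|\le\Lambda$, where $\Lambda>0$. In 5.1--5.3 we also fix $\kappa\ge0$ and
$L>0$ with
\[
K\le\kappa,\qquad\kappa L^2\le1 .
\]
Constants $C$, and those implied by $O(\ )$, depend only on $\Lambda$ and $L$.

\subsection*{5.1. Straightening a path}
Consider smooth paths $c:[0,1]\to M$ from $p$ to $q$ with energy
$\mathcal E(c)=\int|c_s|^2ds\le L^2$. By parallel transport along $c$ we view
vector fields along $c$ as functions with values in $T_pM$. These lie in the
Hilbert space $\mathcal H=L^2([0,1],\overline{T_pM})$, where the bar denotes
completion for $G_p$. Its norm is $\|\ \|$. Put
\[
T=c_s,\qquad Z=\int_0^1T\,ds,\qquad Y(s)=\int_0^s(T-Z),\qquad b=\|T-Z\| .
\]
Then $\mathcal E=|Z|^2+b^2$, $\ Y(0)=Y(1)=0$, and $|Y|\le b\le L$. Since $T-Z$
has mean zero, $b\le\sup|\nabla_sc_s|$.

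Let $c$ vary with a parameter $u$, with fixed end points, and put $U=\p_uc$. In
our frames $\nabla_s=\p_s$ and $\nabla_u=\p_u+\omega$, where
\begin{equation}
\omega(s)=\int_0^sR(T,U),\qquad |\omega(s)|\le\Lambda L\|U\| .\tag{1}
\end{equation}
The connection is torsion free, so $\p_uT=\p_sU-\omega T$. Integrating over
$[0,1]$ we get
\begin{equation}
|\p_uZ|\le\Lambda L^2\|U\| .\tag{2}
\end{equation}

For a step size $0<\tau\le1$, to be fixed below, define
\[
(Sc)(s)=\exp_{c(s)}\bigl(-\tau Y(s)\bigr).
\]
By completeness $S$ maps smooth families of paths from $p$ to $q$ to such
families. Let $\Pi$ be parallel transport along the geodesics
$\sigma\mapsto\exp(-\sigma Y(s))$, $0\le\sigma\le\tau$. They have speed at most
$b$. So a Jacobi field $V$ along one of them has $|V''|\le\Lambda b^2|V|$, and
Gronwall's inequality gives
\begin{equation}
\bigl|\Pi^{-1}V(\tau)-V(0)-\tau V'(0)\bigr|
\le C\tau^2b^2\bigl(|V(0)|+|V'(0)|\bigr).\tag{3}
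\end{equation}
Apply this to the derivative in $s$, for which $V(0)=T$ and $V'(0)=-(T-Z)$. We
get $\mathcal E(Sc)=|Z|^2+(1-\tau)^2b^2+O(\tau^2b^2)$. Hence, for all
sufficiently small $\tau$,
\begin{equation}
\mathcal E(Sc)\le\mathcal E(c)-\tau b^2 .\tag{4}
\end{equation}
In particular $S$ can be iterated, and all the paths $\exp(-\sigma Y)$ have
energy at most $L^2$. Formula (1) for this family, with $\sigma$ as parameter,
shows that in the parallel frames of $c$ and $Sc$
\begin{equation}
|\Pi-\on{Id}|\le C\tau b\qquad\text{for each }s.\tag{5}
\end{equation}

\subsection*{5.2. Straightening contracts families of paths}

\begin{proclaim}{Lemma}
There is $\tau=\tau(\Lambda,L)>0$ such that, for every smooth family $c_u$ of
paths from $p$ to $q$ with energy at most $L^2$,
\[
\|\p_uS^nc_u\|\le Ce^{-n\tau/8}\|\p_uc_u\|\qquad(n\ge0).
\]
\end{proclaim}

\begin{demo}{Proof}
Let $\mathcal G$ be the inverse of $-\p_s^2$ with Dirichlet boundary conditions.
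It is bounded from $L^1$ to $L^\infty$. Put
$\mathcal Jf(s)=\int_0^s(f-\int_0^1f)$, so that $\mathcal Jf=-\mathcal G(f')$.
Since $Y=\mathcal JT$ and $U$ vanishes at the ends,
\[
\nabla_uY=U-\mathcal J(\omega T)+\omega Y .
\]
By 5.1.1 the terms $\omega Y$ and $\mathcal J(\omega(T-Z))$ are $O(b\|U\|)$. Next,
$(\omega Z)'=R(T,U)Z$, and this differs from
\[
\mathcal RU:=R(Z,U)Z
\]
by $O(b\|U\|)$ in $L^1$. Therefore
$\nabla_uY=U+\mathcal G\mathcal RU+O(b\|U\|)$. The field $\tilde U=\p_uSc$ is the
end value of the Jacobi field with $V(0)=U$ and $V'(0)=-\nabla_uY$. So 5.1.3 and
5.1.5 give, in $\mathcal H$,
\begin{equation}
\tilde U=U-\tau(U+\mathcal G\mathcal RU)+O(\tau b\|U\|).\tag{1}
\end{equation}
Since $|Z|\le L$ and $\kappa L^2\le1$, we have
\begin{equation}
\|\mathcal R\|\le\Lambda L^2,\qquad\langle\mathcal RU,U\rangle\ge-\|U\|^2 .
\tag{2}
\end{equation}

We have no bound for $\nabla R$, so we cannot estimate derivatives of
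$\tilde U$. We use instead a norm equivalent to that of $\mathcal H$. Fix
$0<\mu\le1/8$ with $\sqrt\mu\,\Lambda L^2\le1/2$. Let $A$ be the operator which
multiplies the coefficient of $\sin k\pi s$ by $\pi^2k^2/(1+\mu\pi^2k^2)$. Then
\[
4\le A\le1/\mu,\qquad A\mathcal G=\on{Id}-\mu A .
\]
Put $\|U\|_*^2=\langle AU,U\rangle$. Then $\|U\|\le\frac12\|U\|_*$ and
$\|AU\|\le\mu^{-1/2}\|U\|_*$. By (2),
\begin{align*}
\langle A(U+\mathcal G\mathcal RU),U\rangle
&=\|U\|_*^2+\langle\mathcal RU,U\rangle-\mu\langle\mathcal RU,AU\rangle\\
&\ge\bigl(1-\tfrac14-\tfrac12\sqrt\mu\,\Lambda L^2\bigr)\|U\|_*^2
\ \ge\ \tfrac12\|U\|_*^2 .
\end{align*}
Together with (1) this gives
\[
\|\tilde U\|_*\le\bigl(1-\tfrac12\tau+C\tau^2+C\tau b\bigr)\|U\|_* .
\]
Fix $\tau$ so that 5.1.4 holds and $C\tau\le1/4$. As $Cb\le\frac18+2C^2b^2$, the
factor is at most $\exp(-\tau/8+2C^2\tau b^2)$. By 5.1.4 we have
$\sum_n\tau\,b(S^nc_u)^2\le L^2$. Multiplying the factors proves the lemma. \qed
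\end{demo}

\subsection*{5.3. Short cuts need long homotopies}

\begin{proclaim}{Homotopy bound}
Let $c_u$, $0\le u\le1$, be a smooth family of paths with fixed end points, all
of length less than $L$. If $c_0$ has constant speed, then
\[
\ell(c_0)\le\ell(c_1)+C\sup_s|\nabla_s\p_sc_0| .
\]
\end{proclaim}

\begin{demo}{Proof}
For small $\eta>0$, reparametrize each path proportionally to
$\int(|\p_sc_u|^2+\eta^2)^{1/2}ds$. The family stays smooth, $c_0$ is unchanged,
and now $\mathcal E(c_u)^{1/2}\le\ell(c_u)+\eta\le L$.

By 5.2 and 5.1.2, integrated over $u$,
\begin{equation}
|Z(S^nc_0)-Z(S^nc_1)|\to0\qquad(n\to\infty).\tag{1}
\end{equation}
Apply the same two estimates to the family $\exp(-\sigma Y)$,
$0\le\sigma\le\tau$, which joins $c_0$ to $Sc_0$ and has $\|U\|\le b(c_0)$. This
gives
\[
|Z(S^{n+1}c_0)-Z(S^nc_0)|\le C\tau e^{-n\tau/8}\,b(c_0).
\]
Summing, $|Z(S^nc_0)-Z(c_0)|\le Cb(c_0)$ for all $n$. Also
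$|Z(S^nc_1)|^2\le\mathcal E(S^nc_1)\le\mathcal E(c_1)$. So (1) yields
\[
\ell(c_0)\le|Z(c_0)|+b(c_0)\le\ell(c_1)+\eta+Cb(c_0).
\]
Let $\eta\to0$, and recall that $b(c_0)\le\sup|\nabla_s\p_sc_0|$. \qed
\end{demo}

This agrees with section 4. The short cuts constructed there can be deformed to
the original geodesics only by passing over the large fillings of 3.1.

\subsection*{5.4. Non-positive curvature}

\begin{proclaim}{Theorem}
Let $M$ be simply connected, with a complete weak Riemannian metric whose
sectional curvature is bounded and non-positive. Then
$\dist(p,\exp_pv)=|v|$ for all $v\in T_pM$.
\end{proclaim}

\begin{demo}{Proof}
Any smooth path $c_1$ from $p$ to $\exp_pv$ is joined to the geodesic
$c_0(s)=\exp_p(sv)$ by a smooth homotopy with fixed end points. The lengths in
this homotopy are less than some $L$. Apply 5.3 with $\kappa=0$. \qed
\end{demo}

\subsection*{5.5. Killing fields see the distance}

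\begin{proclaim}{Theorem}
Let $M$ have a complete weak Riemannian metric with $\|R\|\le\Lambda$. Let $X$
generate a smooth one parameter group of isometries. If $t>0$ and
\[
2\dist(p,q)+t\max(|X_p|,|X_q|)<\Lambda^{-1/2},
\]
then, with $C=C(\Lambda)$,
\begin{equation}
|X_p|\le|X_q|+\frac{2\dist(p,q)}t+Ct\,|(\nabla_XX)_p| .\tag{1}
\end{equation}
In particular, $\dist(p,q)=0$ implies $|X_p|=|X_q|$.
\end{proclaim}

The field $X$ may be enormous in the middle of a short path from $p$ to $q$. The
homotopy in the proof is chosen so that this does not matter.

\begin{demo}{Proof}
Take $\kappa=\Lambda$ and $L=\Lambda^{-1/2}$, and let $\varphi$ be the flow of
$X$. The orbit $c_0(s)=\varphi_{st}(p)$ has constant speed $t|X_p|$, and its
acceleration has constant length $t^2|(\nabla_XX)_p|$. Let $c$ be a path from $p$
to $q$ whose length is close to $\dist(p,q)$.

We deform $c_0$ with fixed end points. First we grow a spike at its start, going
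out along $c$ and back, until the spike reaches $q$. Then, as $u$ runs from $0$
to $t$, we take the path made of the following four pieces:
\begin{itemize}
\item the path $c$;
\item the orbit from $q$ to $\varphi_u(q)$;
\item the path $\varphi_u\circ c$, traversed backwards;
\item the orbit from $\varphi_u(p)$ to $\varphi_t(p)$.
\end{itemize}
A preliminary monotone reparametrization, stationary near the junctions, makes
this a smooth homotopy. Since $\varphi_u$ is an isometry, all its paths have
length at most $2\ell(c)+t\max(|X_p|,|X_q|)<L$. The last one has length
$2\ell(c)+t|X_q|$. Now 5.3 gives (1). If $\dist(p,q)=0$, let $t\to0$ and then
exchange $p$ and $q$. \qed
\end{demo}

\section*{6. Groups, plane curves, and open questions}

\subsection*{6.1. Invariant metrics on Lie groups}
Let $\mathcal K$ be a non-trivial connected Lie group which has a smooth
exponential map, for instance a regular Lie group \cite{KM}. Let $\mathfrak k$
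be its Lie algebra.

\begin{proclaim}{Theorem}
Let $\mathcal K$ have a complete right invariant weak Riemannian metric whose
sectional curvature at the identity is bounded.
\begin{enumerate}
\item If $\dist(e,g)=0$, then $\on{Ad}_g$ is an isometry of $\mathfrak k$.
\item If the distance vanishes identically, then $\mathfrak k$ is abelian, the
metric is flat, and $\mathcal K$ is not simply connected.
\end{enumerate}
\end{proclaim}

\begin{demo}{Proof}
By invariance $\|R\|\le\Lambda$ for some $\Lambda>0$. For $x\in\mathfrak k$ the
maps $g\mapsto g\exp(tx)$ are isometries, and their generator has length
$|\on{Ad}_gx|$ at $g$. So (1) follows from 5.5.

In case (2) the metric is therefore bi-invariant. Then
$\langle R(x,y)y,x\rangle=\frac14|[x,y]|^2$, whence
$|[x,y]|\le2\sqrt\Lambda\,|x||y|$. Along a path $g_t$ with right logarithmic
derivative $u_t$ we have $\p_t\on{Ad}_{g_t}x=[u_t,\on{Ad}_{g_t}x]$. Integrating,
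\[
|\on{Ad}_gx-x|\le2\sqrt\Lambda\,|x|\dist(e,g)=0 .
\]
So $\on{Ad}$ is trivial, the bracket is zero, and the metric is flat. By 5.4 the
group is not simply connected. \qed
\end{demo}

The torus in 2.3 shows that the exception in (2) occurs.

\subsection*{6.2. Plane curves}
Polar graphs $r=e^{f(\theta)}$ identify $C^\infty(S^1)$ with the open subset of
$B_e$ formed by the curves which are strictly star-shaped about the origin. By
4.1 this space of shapes has a complete metric with arbitrarily small curvature
and vanishing distance. Rotation invariance rules this out.

\begin{proclaim}{Corollary}
Let $B_e$, or the above open subset, have a complete weak Riemannian metric of
bounded curvature which is invariant under rotations about the origin. Then a
circle centered at the origin has positive distance from every curve which is
not such a circle.
\end{proclaim}

\begin{demo}{Proof}
The generator of the rotations vanishes exactly at the circles centered at the
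origin. Apply 5.5. \qed
\end{demo}

\subsection*{6.3. What remains open}
Theorem 4.1 refutes the conjecture whether it is read with unbounded, locally
unbounded, or unbounded positive curvature. The positive results are less
complete. Their proof uses the geodesic flow and both curvature bounds, while
the heuristics of \cite{MM2} involve only the upper bound. They say nothing
about geodesically incomplete metrics. We have not been able to decide the
following.

\begin{proclaim}{Question}
Is there a right invariant weak Riemannian metric on a non-abelian Lie group
whose sectional curvature is bounded from above and whose geodesic distance
vanishes identically?
\end{proclaim}

By 6.1, such a metric would have to be incomplete or have curvature unbounded
from below.

\begin{thebibliography}{99}

\bibitem{BBHM} M.~Bauer, M.~Bruveris, P.~Harms, P.~W.~Michor, {\it Vanishing
geodesic distance for the Riemannian metric with geodesic equation the
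KdV-equation}, Ann. Global Anal. Geom. {\bf 41} (2012), 461--472.

\bibitem{BHP} M.~Bauer, P.~Harms, S.~C.~Preston, {\it Vanishing distance
phenomena and the geometric approach to SQG}, Arch. Ration. Mech. Anal.
{\bf 235} (2020), 1445--1466.

\bibitem{EP} Y.~Eliashberg, L.~Polterovich, {\it Bi-invariant metrics on the
group of Hamiltonian diffeomorphisms}, Internat. J. Math. {\bf 4} (1993),
727--738.

\bibitem{G} M.~Gromov, {\it Almost flat manifolds}, J. Differential Geom.
{\bf 13} (1978), 231--241.

\bibitem{JM} R.~L.~Jerrard, C.~Maor, {\it Vanishing geodesic distance for
right-invariant Sobolev metrics on diffeomorphism groups}, Ann. Global Anal.
Geom. {\bf 55} (2019), 631--656.

\bibitem{K} W.~Klingenberg, {\it Riemannian Geometry}, de Gruyter, 1982.

\bibitem{KM} A.~Kriegl, P.~W.~Michor, {\it The Convenient Setting of Global
Analysis}, Amer. Math. Soc., 1997.

\bibitem{LTW} D.~Leung, B.~Toner, J.~Watrous, {\it Coherent state exchange in
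multi-prover quantum interactive proof systems}, Chicago J. Theoret. Comput.
Sci. (2013).

\bibitem{Lu} Y.~Lu, {\it Vanishing geodesic distance phenomenon and boundedness
of curvatures}, arXiv:2611.20941.

\bibitem{MT1} V.~Magnani, D.~Tiberio, {\it A remark on vanishing geodesic
distances in infinite dimensions}, Proc. Amer. Math. Soc. {\bf 148} (2020),
3653--3656.

\bibitem{MT2} V.~Magnani, D.~Tiberio, {\it The Michor--Mumford conjecture in
Hilbertian H-type groups}, preprint, 2024.

\bibitem{MM1} P.~W.~Michor, D.~Mumford, {\it Riemannian geometries on spaces of
plane curves}, J. Eur. Math. Soc. {\bf 8} (2006), 1--48; arXiv:math/0312384.

\bibitem{MM2} P.~W.~Michor, D.~Mumford, {\it Vanishing geodesic distance on
spaces of submanifolds and diffeomorphisms}, Doc. Math. {\bf 10} (2005),
217--245.

\bibitem{N} K.-H.~Neeb, {\it A Cartan--Hadamard theorem for Banach--Finsler
manifolds}, Geom. Dedicata {\bf 95} (2002), 115--156.

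\bibitem{P} R.~S.~Palais, {\it Extending diffeomorphisms}, Proc. Amer. Math.
Soc. {\bf 11} (1960), 274--277.

\end{thebibliography}

\end{document}
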